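\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}

\begin{document}

\title[Near Counterexamples from the Farey Graph]{Near Counterexamples to Weil's Converse Theorem from the Farey Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Steiner's theorem that twists of modulus up to $\sqrt{(p-24)/3}$ do not suffice in Weil's converse theorem for $\Gamma_0(p)$. The examples are explicit, and they work for every level $N\ge 13$ and all moduli below $\sqrt{N/3}$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $z=x+iy$ lies in the upper half-plane $\BH$ and $e(z)=e^{2\pi iz}$. A matrix $\gamma\in\SL(\BR)$ with bottom row $(c,d)$ acts on functions by $(f|_k\gamma)(z)=(cz+d)^{-k}f(\gamma z)$. Given a level $N$, we put
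$$
S=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
U=\begin{pmatrix}1&0\\N&1\end{pmatrix},\quad
T=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
W_N=\begin{pmatrix}0&-N^{-\frac12}\\N^{\frac12}&0\end{pmatrix}.
$$
Consider two Fourier series with coefficients of polynomial growth,
$$
f(z)=\sum_{m\ge1}a_me(mz),\qquad g(z)=\sum_{m\ge1}b_me(mz).
$$
For a primitive Dirichlet character $\psi$ modulo $q$, with Gauss sum $\tau(\psi)$, and for $s$ of large real part, we set
$$
\Lambda(f,\psi,s)=(2\pi)^{-s}\Gamma(s)\sum_{m\ge1}a_m\psi(m)m^{-s},
$$
and likewise for $g$. If $f$ is a cusp form of weight $k$ and character $\chi$ for $\Gamma_0(N)$ and $g=f|_kW_N$, then these functions are entire and bounded in vertical strips, and for $(q,N)=1$ they satisfy
\begin{equation}\label{eq:fe}
\Lambda(f,\psi,s)=i^k\chi(q)\psi(N)\frac{\tau(\psi)^2}{q}(Nq^2)^{\frac k2-s}\Lambda(g,\overline\psi,k-s).
\end{equation}

Converse theorems recover modularity from these properties. Hecke \cite{Hecke} showed that $q=1$ is enough when $N\le4$, but not when $N\ge5$. Weil \cite{Weil} treated all levels by admitting twists, and Khoai reduced the moduli to $q<N^2$, or $q<N$ for prime powers $N$ (see \cite[\S1]{Steiner}). For prime $N$, Booker, Lee and Zubrilina \cite[\S1]{BLZ} report a version that uses only $q<\sqrt N$. In the opposite direction, Steiner \cite{Steiner} proved that for a prime level $p\ge29$ the moduli $q\le\sqrt{(p-24)/3}$ are not enough. We give a simpler proof of his result, in the following slightly stronger form.

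\begin{thm}\label{thm:main}
Let $N\ge13$ and $k\ge15$ be integers, and let $\chi$ be a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^k$. Then there are sequences $a_m,b_m=O(m^{k-6})$ for which the following hold.
\begin{enumerate}[(i)]
\item Neither $f$ nor $g$ is a modular form, of any weight, for any subgroup of finite index in $\SL(\BZ)$.
\item For every primitive character $\psi$, of any modulus $q$, the functions $\Lambda(f,\psi,s)$ and $\Lambda(g,\psi,s)$ extend to entire functions that are bounded in vertical strips. They satisfy \eqref{eq:fe} whenever $(q,N)=1$ and $q<\sqrt{N/3}$.
\end{enumerate}
\end{thm}

\begin{rem}
Steiner's main theorem \cite[Theorem 1]{Steiner} follows on taking $N=p\ge29$ prime, $\chi$ even and $k\ge16$ even.
\end{rem}

Steiner starts from Rademacher's presentation of $\Gamma_0(p)$, passes to the abelianisation, and solves a linear system there. This produces a multiplier system of infinite order that imitates $\chi$. We need no presentation, dimension count or multiplier system. Instead we delete terms from the ordinary Eisenstein series with character $\chi$, keeping those whose pole lies in one connected component of a certain subgraph of the Farey graph. The matrices behind \eqref{eq:fe} preserve this component. The inequality $3q^2<N$ makes it miss an interval, and this rules out modularity.

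Several ingredients are borrowed. Multiplying an Eisenstein series by $\Delta$ is taken from \cite{Steiner}, and the closing computation with Gauss sums is the usual one \cite{Weil,Steiner}. A gap in the limit set is also what underlies Hecke's untwisted examples for $N\ge5$. Labelling Farey edges by their denominators modulo $N$ is due to Manin \cite{Manin}. Finally, Doan, Kim, Lang and Tan \cite{DKLT} use Farey fractions of order $\lfloor\sqrt p\rfloor$, and an injectivity property akin to \eqref{eq:unique} below, to construct generators of $\Gamma_0(p)$.

\section{Notation and Preliminaries}

Let $Q$ be the largest integer with $3Q^2<N$. Since $N\ge 13$, we have $Q\ge2$.

The vertices of the \emph{Farey graph} are the reduced fractions $a/c$, including $\infty=\pm1/0$, and $a/c$ is adjacent to $b/d$ when $ad-bc=\pm1$. We recall its basic properties (see e.g.\ \cite{Hatcher}). The group $\SL(\BZ)$ permutes the edges transitively, and the edges, drawn as geodesics in $\BH$, do not cross. Call $|a|+|c|$ the \emph{height} of $a/c$. Every vertex other than $0$ and $\infty$ is the mediant of two adjacent vertices of smaller height, its \emph{parents}, and all its other neighbours have greater height than it has.

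For pairs of coprime integers, write $(c,d)\sim(m,n)$ if $(c,d)\equiv(\lambda m,\lambda n)\pmod N$ for some unit $\lambda$ modulo $N$. We call $(c,d)$ \emph{small} if $(c,d)\sim(m,n)$ for a coprime pair with $|m|,|n|\le Q$. We call the edge from $a/c$ to $b/d$ \emph{small} if $(c,d)$ is; neither the order nor the signs matter. Now define
$$
X=\{r\in\BQ\cup\{\infty\}: r\text{ can be reached from $0$ along small edges}\}.
$$

\begin{lem}\label{lem:inv}
The set $X$ contains $\infty$, and $\gamma X=X$ for every $\gamma\in\Gamma_0(N)$ whose lower right entry $q$ satisfies $1\le q\le Q$.
\end{lem}

\begin{proof}
An edge is certainly small if both of its denominators lie in $[0,Q]$. Hence $\infty\in X$, and by passing repeatedly to a parent we see that $X$ contains every fraction of denominator at most $Q$. In particular $\gamma0\in X$. Modulo $N$, the matrix $\gamma$ multiplies all denominators by the unit $q$. It therefore permutes the small edges, and maps the component $X$ of $0$ onto the component of $\gamma0$, which is again $X$.
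\end{proof}

\begin{lem}\label{lem:gap}
The set $X$ does not meet the interval $J=\bigl[\frac1{Q+2},\frac1{Q+1}\bigr]$.
\end{lem}

\begin{proof}
For coprime $m,n$ we first observe that
\begin{equation}\label{eq:unique}
(m,n)\text{ small and }|m|+|n|\le3Q\quad\Longrightarrow\quad|m|,|n|\le Q.
\end{equation}
Indeed, if $(m,n)\sim(m',n')$ with $|m'|,|n'|\le Q$, then $mn'-nm'$ is a multiple of $N$ of absolute value at most $3Q^2<N$. So it vanishes, and $(m,n)=\pm(m',n')$.

It follows that \emph{if two sides of a triangle are small, then so is the third}. To see this, choose signs so that the denominators of the vertices are $c$, $d$ and $c+d$, with $(c,d)$ and $(c,c+d)$ small. Let $(c,d)\sim(m,n)$ with $|m|,|n|\le Q$. Then $(m,m+n)\sim(c,c+d)$ is small, so $|m+n|\le Q$ by \eqref{eq:unique}. Hence $(d,c+d)\sim(n,m+n)$ is small.

Now suppose that $X$ meets $J$, and take a shortest path of small edges from $0$ to $J$. The endpoints of $J$ are adjacent and edges do not cross, so the path ends at $1/n$ with $n\in\{Q+1,Q+2\}$. This vertex is adjacent to $0=0/1$, but the edge between them is not small, by \eqref{eq:unique} and $1+n\le3Q$. So the path has an interior vertex.

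A path that has an interior vertex, no repeated vertices and adjacent ends must run along two sides of some triangle. For we may move its ends to $0$ and $\infty$ by $\SL(\BZ)$, and then a vertex of greatest height is preceded and followed by its two parents. Replacing these two sides of our path by the third gives a shorter path of small edges, a contradiction.
\end{proof}

\section{Proof of the Theorem}

Put $w=k-12\ge3$, and let $\Delta$ be the discriminant, the normalised cusp form of weight $12$ for $\SL(\BZ)$. Our example is
$$
f=\Delta E,\qquad g=f|_kW_N,\qquad\text{where}\quad
E(z)=\frac12\sum_{\substack{\gcd(c,d)=1,\ N\mid c\\ -d/c\in X}}\frac{\overline\chi(d)}{(cz+d)^w}.
$$

For $\gamma\in\SL(\BZ)$, the series for $E|_w\gamma$ arises by replacing each $cz+d$ with $c'z+d'$, where $(c',d')=(c,d)\gamma$ and so $-d'/c'=\gamma^{-1}(-d/c)$. It is majorised by $\sum_{(c,d)\ne(0,0)}|cz+d|^{-w}$. This majorant has period $1$, and $|cz+d|^2\ge\frac12\min(1,y^2)(c^2+d^2)$ for $|x|\le\frac12$. Hence $E$ is holomorphic on $\BH$, and
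\begin{equation}\label{eq:bound}
(E|_w\gamma)(z)=O(1+y^{-w}).
\end{equation}
For $z=iy$ with $y\to\infty$, dominated convergence leaves only the terms with $c'=0$, that is, with $-d/c=\gamma\infty$. Since $\infty\in X$ and $\chi(-1)=(-1)^w$, we get
\begin{equation}\label{eq:limit}
E(iy)\to1,\qquad\text{whereas}\qquad(E|_w\gamma)(iy)\to0\quad\text{if }\gamma\infty\notin X.
\end{equation}
In particular $f$ and $g$ are non-zero. If $\gamma$ is as in Lemma \ref{lem:inv}, then $(c,d)\mapsto(c',d')$ permutes the range of summation, and $d'\equiv dq\pmod N$. Thus $E|_w\gamma=\chi(q)E$, and so
\begin{equation}\label{eq:law}
f|_k\gamma=\chi(q)f\qquad\text{for }\gamma=\begin{pmatrix}*&*\\ *&q\end{pmatrix}\in\Gamma_0(N),\quad1\le q\le Q.
\end{equation}

By the case $q=1$, the function $f$ is invariant under $S$ and $U$ in weight $k$. The same holds for $g$, because $W_NS=U^{-1}W_N$ and $W_NU=S^{-1}W_N$. Moreover $g(z)=N^{\frac k2}\Delta(Nz)(E|_wT)(Nz)$, so \eqref{eq:bound} gives
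\begin{equation}\label{eq:decay}
f(z)=O\bigl((1+y^{-w})|\Delta(z)|\bigr),\qquad g(z)=O\bigl((1+y^{-w})|\Delta(Nz)|\bigr).
\end{equation}
Therefore $f$ and $g$ have Fourier expansions supported on $m\ge1$. Computing the $m$-th coefficients on the line $y=1/m$ and using $\Delta(z)=O(y^{-6})$, we find $a_m,b_m=O(m^{k-6})$.

\medskip

We now prove (i). Suppose that $f$ is modular of weight $l$ for a subgroup $\Gamma$ of finite index. Some $U^n$ with $n\ge1$ lies in $\Gamma$. It fixes $f\neq0$ in both weights $k$ and $l$, so $l=k$. Then $E|_w\gamma=E$ for all $\gamma\in\Gamma$, and \eqref{eq:limit} forces $\Gamma\infty\subseteq X$. But if $r$ is a rational number in the interior of $J$, then $\Gamma$ contains a parabolic element $P$ fixing $r$, and $P^j\infty\to r$ as $j\to\infty$. This contradicts Lemma \ref{lem:gap}.

If $g$ were modular for $\Gamma$, its weight would be $k$ for the same reason. Then $f$ would be modular for $W_N(\Gamma\cap\Gamma_0(N))W_N^{-1}$, which has finite index because $W_N$ normalises $\Gamma_0(N)$. We have just excluded this.

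\medskip

It remains to prove (ii). For a primitive character $\psi$ modulo $q$ we have
\begin{equation}\label{eq:twist}
f_\psi(z):=\sum_{m\ge1}a_m\psi(m)e(mz)=\frac1{\tau(\overline\psi)}\sum_{a\bmod q}\overline\psi(a)f\Bigl(z+\frac aq\Bigr),
\end{equation}
and likewise for $g$. As $\Delta$ is a cusp form, $\Delta(r+iy)$ decays exponentially, both as $y\to0$ and as $y\to\infty$, for every rational $r$. By \eqref{eq:decay} and \eqref{eq:twist}, so do $f_\psi(iy)$ and $g_\psi(iy)$. The integrals
$$
\Lambda(f,\psi,s)=\int_0^\infty f_\psi(iy)y^s\frac{dy}y,\qquad
\Lambda(g,\psi,s)=\int_0^\infty g_\psi(iy)y^s\frac{dy}y
$$
therefore converge absolutely for all $s$, and they define entire functions that are bounded in vertical strips.

Finally, let $(q,N)=1$ and $q<\sqrt{N/3}$, so that $q\le Q$. Given $a$ coprime to $q$, choose integers $B,D$ with $qD+aNB=1$. Then
$$
\begin{pmatrix}1&\frac aq\\0&1\end{pmatrix}
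=\begin{pmatrix}D&a\\-NB&q\end{pmatrix}W_N
\begin{pmatrix}N^{\frac12}B&N^{-\frac12}q^{-1}\\-N^{\frac12}q&0\end{pmatrix}.
$$
Letting both sides act on $f$ and using \eqref{eq:law}, we obtain
$$
f\Bigl(\frac aq+iy\Bigr)=i^k\chi(q)(Nq^2)^{-\frac k2}y^{-k}\,g\Bigl(-\frac Bq+\frac i{Nq^2y}\Bigr).
$$
As $a$ runs through the reduced residues modulo $q$, so does $-B$, and $\overline\psi(a)=\psi(-N)\psi(-B)$. We insert this into \eqref{eq:twist} and use $\tau(\psi)\tau(\overline\psi)=\psi(-1)q$ to get
$$
f_\psi(iy)=i^k\chi(q)\psi(N)\frac{\tau(\psi)^2}q(Nq^2)^{-\frac k2}y^{-k}\,g_{\overline\psi}\Bigl(\frac i{Nq^2y}\Bigr).
$$
Integrating against $y^s\,dy/y$ and substituting $y\mapsto1/(Nq^2y)$ on the right gives \eqref{eq:fe}. This proves Theorem \ref{thm:main}.\qed

\begin{thebibliography}{9}

\bibitem{BLZ}
A.~R. Booker, M.~Lee and N.~Zubrilina, \emph{Towards a twistless converse theorem}, arXiv:2611.07921, 2026.

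\bibitem{DKLT}
N.~M. Doan, S.-h. Kim, M.~L. Lang and S.~P. Tan, \emph{Optimal independent generating system for the congruence subgroups $\Gamma_0(p)$ and $\Gamma_0(p^2)$}, preprint, 2022.

\bibitem{Hatcher}
A.~Hatcher, \emph{Topology of Numbers}, American Mathematical Society, 2022.

\bibitem{Hecke}
E.~Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

\bibitem{Manin}
Ju.~I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Steiner}
R.~S. Steiner, \emph{Near counterexamples to Weil's converse theorem}, arXiv:1606.06923, 2016.

\bibitem{Weil}
A.~Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{168} (1967), 149--156.

\end{thebibliography}

\end{document}
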